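# Sharp rates for the fractional Fisher information and the relative entropy in the stable central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<\lambda<2$ and $\kappa=(2-\lambda)/\lambda$. Toscani proved that the relative fractional Fisher information of normalized i.i.d. sums is $O(n^{-\kappa})$, and deduced that their relative entropy is $O(n^{-\kappa/2})$. Under the same hypothesis we prove a two-sided estimate with an explicit main term, and a logarithmic Sobolev inequality of optimal order. It follows that both quantities are always $o(n^{-\kappa})$. For the fractional Fisher information, no better rate holds in general. Under a tail condition on the score, both are $O(n^{-2\kappa})$, and we find the exact asymptotic constants.

## 1. Introduction

### Setting

Let $Z$ have characteristic function $e^{-|\xi|^\lambda}$ and density $\omega$. Let $\mathcal D_\alpha$ be the operator with symbol $i\,\mathrm{sgn}(\xi)|\xi|^\alpha$.

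Let $X$ have a density $f$, a finite mean and characteristic function $\varphi$. Following [T1], its *relative fractional score* $u$ and *relative fractional Fisher information* are defined by
$$uf=\mathcal D_{\lambda-1}f+\frac x\lambda f,\qquad I_\lambda(X)=E\,u(X)^2 .$$
We assume no smoothness of $f$, and read the first identity on the whole line through Fourier transforms:
$$\varphi'(\xi)+\lambda\,\mathrm{sgn}(\xi)|\xi|^{\lambda-1}\varphi(\xi)=i\lambda\psi(\xi),\qquad \psi(\xi)=E[u(X)e^{i\xi X}].\tag{1}$$
If no $u\in L^2(f)$ satisfies (1), then $I_\lambda(X)=\infty$. Inside expectations, $u$ means $u(X)$.

Let $X_1,X_2,\dots$ be independent copies of $X$. Throughout,
$$a=n^{1/\lambda},\qquad T_n=\frac{X_1+\dots+X_n}{a},\qquad \langle x\rangle=1+|x|,\qquad \|g\|_{[h]}^2=\int\frac{g^2}{h}.$$
We put $c_\lambda=\Gamma(1+\lambda)\sin(\pi\lambda/2)/\pi$, and write $D(X\|Z)=\int f\log(f/\omega)$. The class of centered laws with $I_\lambda\le A$ is denoted by $\mathcal P_A$.

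### Previous results

The main theorem of Toscani [T1] states that, for centered $X$ with $I_\lambda(X)<\infty$,
$$I_\lambda(T_n)\le\Big(\frac{n-1}n\Big)^{\kappa}I_\lambda(T_{n-1}),\qquad\text{hence}\qquad I_\lambda(T_n)\le n^{-\kappa}I_\lambda(X).\tag{2}$$
In [T2] he obtained
$$D(X\|Z)\le\lambda2^{1/\lambda}\min\{I(X),I(Z)\}^{1/2}\,I_\lambda(X)^{1/2},\tag{3}$$
where $I$ is the classical Fisher information. This gives $D(T_n\|Z)=O(n^{-\kappa/2})$. To my knowledge, these are the best known rates for the two quantities.

Bobkov, Chistyakov and Götze [BCG1, BCG2] proved convergence in relative entropy and in classical relative Fisher information, without rates. Under tail assumptions, the rate $n^{-\kappa}$ is known in Wasserstein-1 distance (Xu [X]) and in total variation (Li, Xu and Yang [LXY]). Neither distance gives an upper bound for $D$ or $I_\lambda$. The inequalities in [GI, MZ] concern a different nonlocal functional, the entropy dissipation.

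### New results

For $k\ge1$, put $m_j(a)=E[X^ju;\,|X|\le a]$ and
$$M_{n,k}=\frac na\Big\|\sum_{j=1}^k\frac{(-1)^jm_j(a)}{j!\,a^j}\,\omega^{(j)}\Big\|_{[\omega]},\qquad R_{n,k}=E\big[u^2\min(1,\langle X\rangle/a)^{2k}\big].$$
In particular, $M_{n,1}=n^{-\kappa}|m_1(a)|\,I(Z)^{1/2}$.

**Theorem 1.** There are $C<\infty$ and $\varepsilon_n\to0$, depending only on $\lambda,A,k$, such that for every $X$ with law in $\mathcal P_A$ and every $n$,
$$\Big|\sqrt{I_\lambda(T_n)}-M_{n,k}\Big|\le\varepsilon_nM_{n,k}+C\sqrt{n^{-\kappa}R_{n,k}} .$$

**Theorem 2.** Let $X$ be centered with $I_\lambda(X)\le A<\infty$.

**(a)** With no further assumption, $n^\kappa I_\lambda(T_n)\to0$.

**(b)** For $0\le s<2-\lambda$ and all $n$,
$$I_\lambda(T_n)\le C(\lambda,A,s)\,n^{-\kappa-s/\lambda}\,E[\langle X\rangle^su^2].$$

**(c)** Suppose that
$$E|Xu|<\infty\quad\text{and}\quad E[u^2;|X|>x]=o(x^{\lambda-2})\quad(x\to\infty).\tag{H}$$
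This holds if $E[|X|^su^2]<\infty$ for some $s>2-\lambda$. Then, with $m=E[Xu]$,
$$n^{2\kappa}I_\lambda(T_n)\to m^2I(Z).$$

**(d)** Suppose that $X$ is symmetric and $u(x)\sim bx^{\lambda-\alpha}$ as $x\to+\infty$, where $b\ne0$ and $\lambda/2<\alpha<3$. If $\alpha<1$, or if $\alpha>1$ and $m=0$, then
$$n^{2(1+\alpha-\lambda)/\lambda}I_\lambda(T_n)\to\Big(\frac{\pi bc_\lambda}{\Gamma(1+\alpha)\cos(\pi\alpha/2)}\Big)^2\|\mathcal D_\alpha\omega\|_{[\omega]}^2\in(0,\infty).$$
If $\alpha=1$, then $I_\lambda(T_n)\sim(2bc_\lambda/\lambda)^2I(Z)\,n^{-2\kappa}\log^2n$.

Section 5 gives a simple condition on $f$ that implies (H). It also shows that for the Linnik law, the example treated in [T1], the true order of $I_\lambda(T_n)$ is $n^{-2}$ for every $\lambda$.

**Theorem 3 (optimality).**

1. For every sequence $\delta_n\to0$ there is a symmetric $X$ with $I_\lambda(X)<\infty$ and $I_\lambda(T_n)\ge\delta_nn^{-\kappa}$ for all large $n$.
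2. For each $n\ge2$, both constants in (2) are best possible.
3. For each $s$, the exponent in Theorem 2(b) is best possible.

Thus the gain in Theorem 2(a) cannot be uniform in the law of $X$.

**Theorem 4 (logarithmic Sobolev inequality).** Let $q=1+(\lambda-1)/12$. There is $C_\lambda<\infty$ such that for every $X$, centered or not,
$$D(X\|Z)\le\frac1{q-1}\log\int f^q\omega^{1-q}\le\frac1{q-1}\log\big(1+C_\lambda I_\lambda(X)\big).$$

This replaces the square root in (3) by a function that is linear at zero and logarithmic at infinity. Both orders are optimal, because $X=Z+h$ has $I_\lambda(X)=h^2/\lambda^2$ and $D(X\|Z)\asymp\log(1+h^2)$.

**Corollary 5.** If $X$ is centered and $I_\lambda(X)<\infty$, then $D(T_n\|Z)=o(n^{-\kappa})$. If (H) also holds, then
$$n^{2\kappa}D(T_n\|Z)\to\frac{\lambda^2m^2}{8}\int\frac{(\omega'')^2}{\omega}.$$

So the known entropy exponent doubles with no new hypothesis, and quadruples under (H).

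## 2. Preliminaries

We use the following standard facts [Z]. The density $\omega$ is smooth and positive, $|\omega^{(j)}(x)|\le C_j\langle x\rangle^{-1-\lambda-j}$, and
$$\omega(x)=c_\lambda|x|^{-1-\lambda}+c'_\lambda|x|^{-1-2\lambda}+O(|x|^{-1-3\lambda}),\qquad c_\lambda'=-\frac{\Gamma(1+2\lambda)\sin\pi\lambda}{2\pi}.\tag{4}$$
The Lévy measure $\nu(dy)=c_\lambda|y|^{-1-\lambda}dy$ satisfies $\int(1-\cos\xi y)\,\nu(dy)=|\xi|^\lambda$. We write $p_t$ for the density of $t^{1/\lambda}Z$.

Solving the linear equation (1) gives
$$\varphi(\xi)-e^{-|\xi|^\lambda}=i\lambda\int_0^\xi e^{|s|^\lambda-|\xi|^\lambda}\psi(s)\,ds.\tag{5}$$

Until Section 6, $X$ is centered, so $Eu=0$ by (1). Differentiating $\varphi(\xi/a)^n$ and using (1) shows that the score $u_n$ of $T_n$ is given by the projection formula of [T1]:
$$u_n(T_n)=\frac naE[u(X_1)\mid T_n],\qquad\text{so}\qquad n^\kappa I_\lambda(T_n)=n\big\|E[u(X_1)\mid T_n]\big\|_2^2.\tag{6}$$
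For centered $g(T_{n-1})$, the inequality of [DKS] states that $\|E[g(T_{n-1})\mid T_n]\|_2^2\le\frac{n-1}n\|g(T_{n-1})\|_2^2$. Applied to $E[u(X_1)\mid T_{n-1}]$, it gives (2) in our setting. In particular, the law of $T_n$ stays in $\mathcal P_A$.

By exchangeability, we may replace $h(X_1)$ by $\frac1n\sum h(X_i)$ when conditioning on $T_n$. Hence
$$\|E[h(X_1)\mid T_n]\|_2^2\le(Eh(X))^2+\tfrac1nEh(X)^2.\tag{7}$$

In Sections 2 and 3, all constants and all convergence statements are uniform over $\mathcal P_A$. Put $Y=X/a$ and $Y_i=X_i/a$. Let $\mu$ be the law of $Y$, and $f_n$ the density of $T_n$.

**Lemma 6.**

(i) $|\varphi(\xi)-1+|\xi|^\lambda|\le C|\xi|^{1+\lambda/2}$, and $P(|X|>x)\le Cx^{-\lambda}$.

(ii) $|\varphi(\xi)|\le C|\xi|^{1-\lambda}$, and $1-|\varphi(\xi)|\ge c\min(|\xi|^\lambda,1)$.

(iii) For $g\in C_c^\infty(\mathbb R)$,
$$\Big|nE[g(Y)-g(0)]-\mathrm{p.v.}\!\int(g-g(0))\,d\nu\Big|\le C_gn^{-\kappa/2},$$
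with the same constant for all translates of $g$.

*Proof.* (i) Let $\Delta(t)=\sup_{|s|\le t}|1-\varphi(s)|$. Since $Eu=0$,
$$|\psi(s)|=|E[u\,(e^{isX}-1)]|\le\sqrt{2A\Delta(|s|)}.$$
By (5), $\Delta(t)\le t^\lambda+\lambda t\sqrt{2A\Delta(t)}$, so $\Delta(t)\le2t^\lambda+2A\lambda^2t^2$. As $\Delta\le2$, we get $\Delta(t)\le Ct^\lambda$ for all $t$. The truncation inequality $P(|X|>x)\le2\Delta(2/x)$ gives the tail bound.

Using (5) again, $|\varphi(\xi)-e^{-|\xi|^\lambda}|\le C|\xi|^{1+\lambda/2}$. Finally,
$$|e^{-|\xi|^\lambda}-1+|\xi|^\lambda|\le\min(|\xi|^\lambda,|\xi|^{2\lambda})\le|\xi|^{1+\lambda/2}.$$

(ii) By (1) and (i), $\lambda|\xi|^{\lambda-1}|\varphi(\xi)|\le E|X|+\lambda\sqrt A\le C$. This proves the first bound, and the second for large $|\xi|$. For small $|\xi|$, use (i). In the intermediate range, apply $1-|\varphi(2\xi)|^2\le4(1-|\varphi(\xi)|^2)$ a bounded number of times.

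(iii) Write $g(y)=\int\tilde g(\xi)e^{i\xi y}d\xi$. The quantity to be bounded is
$$\Big|\int\tilde g(\xi)\big[n(\varphi(\xi/a)-1)+|\xi|^\lambda\big]d\xi\Big|\le Cn^{-\kappa/2}\int|\tilde g(\xi)||\xi|^{1+\lambda/2}d\xi.\qquad\square$$

We record three consequences. First, $E[|X|^r;|X|\le x]\le C_rx^{r-\lambda}$ for $r>\lambda$. Second, $n\mu\to\nu$ vaguely on $\mathbb R\setminus\{0\}$; with the tail bound this gives $P(X>x)\sim c_\lambda x^{-\lambda}/\lambda$. Third, (7) and Cauchy–Schwarz give, for $B\ge1$,
$$\big\|E[u(X_1)1_{|X_1|>Ba}\mid T_n]\big\|_2^2\le\frac CnE[u^2;|X|>Ba],\tag{8}$$
with $C$ independent of $B$.

## 3. Linearizing the projection

The difficulty in estimating (6) is the denominator $f_n$, which we do not know to be comparable to $\omega$ in the far tails. We separate the summands into small and large ones. We then compare a term with $j$ large summands in the numerator to the term with $j+1$ large summands in the denominator.

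Fix an even smooth $\chi$ with $1_{[-1/2,1/2]}\le\chi\le1_{[-1,1]}$. Put
$$\sigma=\chi\mu,\qquad\beta=\mu-\sigma,\qquad\theta=\beta(\mathbb R)\le C/n,\qquad\Lambda=(\log n)^2.$$
Let $q_l$ be the density of the subprobability measure $\sigma^{*l}$.

**Lemma 7.** Fix $k$. There is $n_0$ such that, for $n\ge n_0$ and $n/3\le l\le n$:

(a) $|q_l^{(j)}(s)|\le Ce^{-|s|}$ for $0\le j\le k$ and all $s$;

(b) $n(\beta*q_l)(s)\ge c\langle s\rangle^{-3}$ for $|s|\le\Lambda$.

Moreover, the densities of $\mu^{*(n-1)}$ and $\mu^{*n}$ converge uniformly to $\omega$, together with their first $k$ derivatives.

*Proof.* For $\tau\in\{-1,0,1\}$, let $G(y)=\chi(y)e^{\tau y}$ and $S_\tau(\xi)=E[G(Y)e^{i\xi Y}]$. By Lemma 6(iii), $S_\tau(0)\le1+C/n$. Since $G\ge e^{-1}\chi$ and $\theta\le C/n$,
$$|S_\tau(\xi)|\le S_\tau(0)-e^{-1}\big(S_0(0)-|S_0(\xi)|\big)\le1+\frac Cn-e^{-1}\big(1-|\varphi(\xi/a)|\big).$$

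Also $S_\tau(\xi)=\int\tilde G(\eta)\varphi((\xi+\eta)/a)\,d\eta$, where $\tilde G$ is a Schwartz function. Splitting at $|\eta|=|\xi|/2$ and using Lemma 6(ii) gives $|S_\tau(\xi)|\le C(a/|\xi|)^{\lambda-1}$ for $|\xi|\ge a$.

Use this last bound when $|\xi|/a$ exceeds a large constant. Otherwise use the first bound and Lemma 6(ii). Together they give
$$|S_\tau(\xi)|\le e^{C/n}(1+|\xi|^\lambda/n)^{-c}.$$
The same bound holds for $|\varphi(\xi/a)|$. Since $(1+t/n)^n$ increases with $n$, for $n_0$ large we obtain
$$|S_\tau(\xi)|^l+|\varphi(\xi/a)|^l\le C\langle\xi\rangle^{-k-2}.\tag{9}$$

Now $S_\tau^l$ is the Fourier transform of $e^{\tau s}q_l(s)$. By (9), this function has bounded derivatives up to order $k$. Taking $\tau=\pm1$ proves (a). The last assertion of the lemma follows from (9), Lemma 6(i) and dominated convergence.

For (b), Lemma 6(iii) gives $n(S_0(\xi)-1)\to-\Psi(\xi)$, where
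$$\Psi(\xi)=\int(1-\chi(y)\cos\xi y)\,\nu(dy)=|\xi|^\lambda+O(1).$$
For $t>0$, the continuous function $e^{-t\Psi}=\lim S_0^{\lfloor tn\rfloor}$ is positive definite. Its inverse Fourier transform $Q_t$ is therefore nonnegative and nonzero. It is entire because $\lambda>1$, so it is positive almost everywhere. Hence $Q_t=Q_{t/2}*Q_{t/2}$ is positive everywhere.

Along any sequence of laws in $\mathcal P_A$ with $n\to\infty$ and $l/n\to t\in[1/3,1]$, (9) gives $q_l\to Q_t$ uniformly. A subsequence argument now shows that $q_l\ge c$ on $[-3,3]$ for $n\ge n_0$.

Given $|s|\le\Lambda$, choose $s'$ with $|s'|=\max(|s|,2)$ and $|s-s'|\le2$. On $J=[s'-1,s'+1]$ we have $\beta=\mu$. Apply Lemma 6(iii) to the translate of a fixed bump function that is supported in $J$. For $n\ge n_0$,
$$n\beta(J)\ge c\langle s\rangle^{-1-\lambda}-Cn^{-\kappa/2}\ge c'\langle s\rangle^{-3}.$$
Since $\beta*q_l(s)\ge c\beta(J)$, (b) follows. $\square$

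Fix $B\ge1$. For a distribution $w$ supported in $[-B,B]$, let
$$|w|_k=\sup\Big\{|\langle w,g\rangle|:\ g\in C^\infty,\ \max_{j\le k}\sup_{[-B,B]}|g^{(j)}|\le1\Big\}.$$
The bounds on the derivatives of $\omega$ give
$$|w*\omega|\le C|w|_k\,\omega.\tag{10}$$

**Proposition 8.** There are $C$ and $\varepsilon_n\to0$, depending only on $\lambda,A,k,B$, with the following property. If $h\in L^2(\mu)$ vanishes outside $[-B,B]$ and $w=h\mu$, then
$$\Big|\,\|E[h(Y_1)\mid T_n]\|_2-\|w*\omega\|_{[\omega]}\Big|\le\varepsilon_n|w|_k+Ce^{-\Lambda/2}\|h(Y)\|_2 .$$

*Proof.* For bounded $n$, this follows from (10) and $|w|_k\le\|h(Y)\|_2$. So let $n$ be large. If $F$ is the density of $w*\mu^{*(n-1)}$, then $\|E[h(Y_1)\mid T_n]\|_2=\|F\|_{[f_n]}$.

*Step 1: a negligible event.* Independently mark each index $i\in\{2,\dots,n\}$ as large, with probability $1-\chi(Y_i)$. Let $N$ be the number of large indices, and let $V$ be the sum of the unmarked $Y_i$ with $i\ge2$. Set
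$$\mathcal G=\{N\le n/2,\ |Y_1+V|\le\Lambda\}.$$
Write $F=F_0+F_1$, where $F_0$ is the density of $E[h(Y_1)1_{\mathcal G};\,T_n\in ds]$.

We have $P(N>n/2)\le e^{-n/2}Ee^N\le Ce^{-n/2}$. By Lemma 7(a),
$$P(N\le n/2,\ |V|>\Lambda-B)\le C\sum_j\binom{n-1}j\theta^je^{-\Lambda}\le Ce^{-\Lambda}.$$
These two events are independent of $Y_1$, and they cover $\mathcal G^c\cap\{|Y_1|\le B\}$. Thus
$$\|F_1\|_{[f_n]}^2\le E[h(Y_1)^21_{\mathcal G^c}]\le Ce^{-\Lambda}\|h(Y)\|_2^2.\tag{11}$$

*Step 2: a fourth-moment bound.* For $0\le j\le n/2$, define
$$G_j=(w*q_{n-1-j})1_{[-\Lambda,\Lambda]},\qquad H_j=\frac n{j+1}\,\beta*q_{n-1-j}.$$
Expanding powers of $\sigma+\beta$ and using $\binom n{j+1}=\frac n{j+1}\binom{n-1}j$, we get
$$F_0=\sum_{j\le n/2}\binom{n-1}j\beta^{*j}*G_j,\qquad f_n\ge\sum_{j\le n/2}\binom{n-1}j\beta^{*j}*H_j .$$
By Lemma 7,
$$\int\frac{G_j^4}{H_j^3}\le C(j+1)^3|w|_k^4\int e^{-4|s|}\langle s\rangle^9ds\le C(j+1)^3|w|_k^4 .$$
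For any positive measure, Hölder's inequality gives $(\int G)^4/(\int H)^3\le\int G^4/H^3$. Applying it pointwise to the sums of convolutions above, and then integrating, yields
$$\int\frac{F_0^4}{f_n^3}\le C|w|_k^4\sum_j\frac{(n\theta)^j}{j!}(j+1)^3\le C|w|_k^4 .$$
By Cauchy–Schwarz and Lemma 6(i) applied to $T_n$, for $L\ge1$,
$$\int_{|s|>L}\frac{F_0^2}{f_n}\le C|w|_k^2\,P(|T_n|>L)^{1/2}\le C|w|_k^2L^{-\lambda/2}.\tag{12}$$

*Step 3: the central region.* By Lemma 7, $\sup|F-w*\omega|\le o(1)|w|_k$, and $f_n\to\omega$ uniformly. Hence, for fixed $L$,
$$\Big|\,\|F1_{[-L,L]}\|_{[f_n]}-\|(w*\omega)1_{[-L,L]}\|_{[\omega]}\Big|\le o(1)|w|_k,$$
uniformly in $h$. By (10), $\|(w*\omega)1_{|s|>L}\|_{[\omega]}\le CL^{-\lambda/2}|w|_k$. Combine these bounds with (11) and (12), and let $L$ tend to infinity sufficiently slowly with $n$. $\square$

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

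Apply Proposition 8 with $B=1$, order $k+1$ and $h(y)=u(ay)1_{|y|\le1}$. Write $w=w_0+w_1$, where
$$\langle w_0,g\rangle=\sum_{j=1}^k\frac{m_j(a)}{j!\,a^j}\,g^{(j)}(0).$$
Then $\frac na\|w_0*\omega\|_{[\omega]}=M_{n,k}$. The functions $\omega',\dots,\omega^{(k)}$ are linearly independent, so equivalence of norms on $\mathbb R^k$ gives $\frac na|w_0|_{k+1}\le CM_{n,k}$.

Since $E[u;|X|\le a]=-E[u;|X|>a]$, Taylor's formula and Cauchy–Schwarz give
$$|w_1|_{k+1}\le E\big[|u|\min(1,|Y|)^{k+1}\big]\le\big(R_{n,k}\,E\min(1,Y^2)\big)^{1/2}\le C\sqrt{R_{n,k}/n}.$$
The three remaining errors are also at most $C\sqrt{R_{n,k}/n}$:

- $\|w_1*\omega\|_{[\omega]}$, by (10);
- the projection of $u(X_1)1_{|X_1|>a}$, by (8);
- $e^{-\Lambda/2}\|u(X)\|_2$, because $R_{n,k}\ge a^{-2k}Eu^2$.

Multiply by $n/a$ and use (6), noting that $(n/a)n^{-1/2}=n^{-\kappa/2}$. $\square$

### Proof of Theorem 2(a)–(c)

Theorem 1 with $k=1$ gives
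$$I_\lambda(T_n)\le Cn^{-\kappa}\big(a^{\lambda-2}m_1(a)^2+R_{n,1}\big).\tag{13}$$

(a) By dominated convergence, $R_{n,1}\to0$. For fixed $L$, Cauchy–Schwarz gives
$$|m_1(a)|\le L\sqrt A+Ca^{1-\lambda/2}E[u^2;|X|>L]^{1/2}.$$
Letting $n\to\infty$ and then $L\to\infty$ shows that $a^{\lambda-2}m_1(a)^2\to0$.

(b) We have $R_{n,1}\le a^{-s}E[\langle X\rangle^su^2]$. Since $2-s>\lambda$,
$$m_1(a)^2\le E[|X|^su^2]\,E[|X|^{2-s};|X|\le a]\le Ca^{2-s-\lambda}E[|X|^su^2].$$
Insert both bounds in (13).

(c) Under (H), $m_1(a)\to m$ and
$$R_{n,1}=\frac2{a^2}\int_0^axE[u^2;\langle X\rangle>x]\,dx=o(a^{\lambda-2})=o(n^{-\kappa}).$$
Theorem 1 gives the limit. The stated sufficient condition for (H) follows from the Cauchy–Schwarz and Markov inequalities. $\square$

### Proof of Theorem 2(d)

Here $u$ is odd, and constants may depend on the law of $X$.

If $\alpha=1$, integration by parts and $P(X>x)\sim c_\lambda x^{-\lambda}/\lambda$ give $m_1(a)\sim2bc_\lambda\log a$ and $R_{n,1}=O(n^{-\kappa})$. Theorem 1 then applies.

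Suppose $\alpha\ne1$. Put $\iota=1_{\alpha>1}$ and $d=1+2\iota$, so that $d>\alpha$. Define signed measures on $(0,\infty)$ by
$$\int g\,d\rho_n=a^\alpha E[u(X)g(Y);X>0].$$
They converge weakly on compact subintervals to $\rho(dy)=bc_\lambda y^{-1-\alpha}dy$. Summing the tail bound of Lemma 6 over dyadic intervals gives, for large $n$,
$$\int_0^\delta y^d\,d|\rho_n|\le C(\delta^{d-\alpha}+a^{\alpha-d}),\qquad \int_L^\infty y\,d|\rho_n|\le CL^{1-\alpha}\quad(\alpha>1,\ L\ge1).\tag{14}$$

Fix $B\ge1$, and let $w=h\mu$ with $h(y)=a^\alpha u(ay)1_{|y|\le B}$. Since $m=0$ when $\alpha>1$,
$$\langle w,g\rangle=\int_0^B\big[g(y)-g(-y)-2\iota yg'(0)\big]d\rho_n-2\iota g'(0)\int_B^\infty y\,d\rho_n ,$$
where the last term is absent if $\iota=0$. The bracket is $O(y^d)$. By (14), $|w|_3$ stays bounded, and $w*\omega\to W-\tau_B*\omega$ pointwise, where
$$W(s)=\int_0^\infty\big[\omega(s-y)-\omega(s+y)+2\iota y\omega'(s)\big]\rho(dy),\qquad \tau_B(y)=bc_\lambda\frac{\mathrm{sgn}\,y}{|y|^{1+\alpha}}1_{|y|>B}.$$
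By (10) and dominated convergence, the convergence also holds in $\|\cdot\|_{[\omega]}$.

Cauchy–Schwarz and $\omega*\omega\le C\omega$ give
$$\|\tau_B*\omega\|_{[\omega]}\le C\|\tau_B\|_{[\omega]}\le CB^{\lambda/2-\alpha}.$$
In particular, $\|W\|_{[\omega]}<\infty$. By (8), the projection of $a^\alpha u(X_1)1_{|X_1|>Ba}$ also has norm at most $CB^{\lambda/2-\alpha}$ for large $n$. Apply Proposition 8, let $n\to\infty$, and then let $B\to\infty$:
$$a^\alpha\|E[u(X_1)\mid T_n]\|_2\to\|W\|_{[\omega]}.$$

Finally, take Fourier transforms and use the classical integral
$$\int_0^\infty\frac{\sin y-\iota y}{y^{1+\alpha}}\,dy=\frac{\pi}{2\Gamma(1+\alpha)\cos(\pi\alpha/2)}\qquad(0<\alpha<3,\ \alpha\neq1).\tag{15}$$
It shows that
$$W=-\frac{\pi bc_\lambda}{\Gamma(1+\alpha)\cos(\pi\alpha/2)}\,\mathcal D_\alpha\omega .$$
Now (6) finishes the proof. $\square$

## 5. Examples and optimality

If $E|Xu|<\infty$, then $\psi(s)=ims+o(s)$. By (5),
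$$\varphi(\xi)=e^{-|\xi|^\lambda}-\tfrac12\lambda m\xi^2+o(\xi^2)\qquad(\xi\to0).\tag{16}$$

**Example A (a condition on the density).** Let $f>0$ be a centered $C^1$ density such that, for some $0<\delta\le\lambda-1$,
$$f(x)=c_\lambda|x|^{-1-\lambda}+O(|x|^{-3-\delta}),\qquad f'(x)=O(|x|^{-2-\delta})\qquad(|x|\to\infty).$$
A suitably scaled Student law with $\lambda$ degrees of freedom is an instance. We claim that $I_\lambda(X)<\infty$, that (H) holds, and that
$$m=\frac1\lambda\int x^2(f-\omega)\,dx.$$

Put $g=f-\omega$, so that $uf=\mathcal D_{\lambda-1}g+xg/\lambda$. By (15), $\mathcal D_{\lambda-1}g(x)$ is a constant multiple of the bounded function
$$\mathrm{p.v.}\int g(z)\,\mathrm{sgn}(z-x)|z-x|^{-\lambda}dz.$$
For large $|x|$, the region $|z-x|\le1$ contributes $O(|x|^{-2-\delta})$. The region $|z|\le|x|/2$ contributes $O(|x|^{-1-\lambda})$, because $\int g=0$ and $\int|zg|<\infty$. The rest contributes $O(|x|^{-3-\delta})$. Hence $|u(x)|\le C\langle x\rangle^{\lambda-1-\delta}$, which gives finiteness and (H). The value of $m$ follows from (16).

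**Example B (the Linnik law).** Let $\varphi=1/(1+|\xi|^\lambda)$. Then $f=Ep_V$, with $V$ standard exponential. Since $\mathcal D_{\lambda-1}p_t=-xp_t/(\lambda t)$,
$$u(x)f(x)=\frac x\lambda E\big[(1-V^{-1})p_V(x)\big].$$
The score is locally bounded, because $\int_0^\infty p_t(x)\,dt/t=C/|x|$. Scaling (4) and using $EV=1$, $EV^2=2$ gives
$$u(x)\sim\frac{c_\lambda'}{\lambda c_\lambda}\,x^{1-\lambda}\qquad(x\to+\infty).$$
By (16), $m=0$. Theorem 2(d) applies with $\alpha=2\lambda-1$, and its prefactor equals $1$. Therefore
$$n^2I_\lambda(T_n)\to\int\frac{(\mathcal D_{2\lambda-1}\omega)^2}{\omega}.$$

### Proof of Theorem 3

We take $X=Z+W$, with $W$ symmetric, integrable and independent of $Z$. Substitution in (1) shows that $\lambda u(X)=E[W\mid X]$.

*Part 3.* Let $W$ be standard symmetric stable of index $1+\alpha$, where $\lambda/2<\alpha<1$, and let $v$ be its density. Splitting the convolution $v*\omega$ at $|y|=x/2$ gives $f(x)\sim\omega(x)$ as $x\to+\infty$. Next,
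$$\lambda u(x)f(x)=\int yv(y)\,\omega(x-y)\,dy .$$
The region $|y-x|\le x/2$ contributes $(c_{1+\alpha}+o(1))x^{-1-\alpha}$, and the rest is $O(x^{-1-\lambda})$. So $u$ is continuous and $u(x)\sim bx^{\lambda-\alpha}$ with $b>0$.

It follows that $E[\langle X\rangle^su^2]<\infty$ whenever $\alpha>(\lambda+s)/2$. As $\alpha\downarrow(\lambda+s)/2$, the exact exponent in Theorem 2(d) tends to $\kappa+s/\lambda$.

For Parts 1 and 2 we use rare large jumps. A related mechanism appears in the study of maximal correlation for sums [BDK].

*Claim.* Fix $n\ge1$, $B\ge0$, $\gamma\in(0,1]$ and $\eta>0$. The following holds for all sufficiently large $L$. If
$$EW^2\le1,\qquad P(|W|=L)=\gamma L^{-2},\qquad |W|\in[0,B]\cup\{L\}\cup[L^2,\infty)\ \text{ a.s.},$$
then $\lambda^2n^\kappa I_\lambda(T_n)\ge(1-\eta)\gamma$.

To prove it, let $\Sigma=W_1+\dots+W_n$ and $S=aZ+\Sigma$. Put $U=[L-\ell,L+\ell]$ with $\ell=L^{(\lambda-1)/2}$. By (6), symmetry and Cauchy–Schwarz,
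$$\lambda^2n^\kappa I_\lambda(T_n)=\frac1n\|E[\Sigma\mid S]\|_2^2\ge\frac2n\,\frac{E[\Sigma;S\in U]^2}{P(S\in U)}.\tag{17}$$
Let $L\to\infty$. We distinguish three events, and all estimates are uniform in $W$.

- All $|W_i|\le B$. Here $|\Sigma|\le nB$, and the intersection with $\{S\in U\}$ has probability $O(\ell L^{-1-\lambda})=o(L^{-2})$.
- One $W_i$ equals $\pm L$ and the others lie in $[-B,B]$. Each sign has probability $(1+o(1))n\gamma/(2L^2)$, and $\Sigma=\pm L+O(1)$. The conditional probability of $\{S\in U\}$ tends to $1$ for the plus sign and to $0$ for the minus sign.
- The remaining event has probability $O(L^{-4})$. Since $E\Sigma^2\le n$, it contributes $O(L^{-2})$ to $E[\Sigma;S\in U]$.

Thus $P(S\in U)\sim n\gamma/(2L^2)$ and $E[\Sigma;S\in U]\sim n\gamma/(2L)$. The right side of (17) tends to $\gamma$, proving the claim.

*Part 2.* Let $W=\pm L$ with probability $1/(2L^2)$ each, and $W=0$ otherwise. By the claim and (2), for large $L$,
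$$1-\eta\le\lambda^2n^\kappa I_\lambda(T_n)\le\lambda^2(n-1)^\kappa I_\lambda(T_{n-1})\le\lambda^2I_\lambda(X)\le EW^2=1.$$

*Part 1.* Choose $n_1<n_2<\cdots$ such that $\lambda^2\delta_n\le2^{-j-2}$ for $n\ge n_j$. Put $L_0=2$. Choose $L_j\ge L_{j-1}^2$ large enough for the claim with $(n,B,\gamma,\eta)=(n_j,L_{j-1},2^{-j},1/2)$.

Let $P(|W|=L_j)=2^{-j}L_j^{-2}$ for $j\ge1$, with the remaining mass at $0$. Then $EW^2=1$, so $I_\lambda(X)<\infty$. For $n_j\le n\le n_{j+1}$, (2) and the claim give
$$\lambda^2n^\kappa I_\lambda(T_n)\ge\lambda^2n_{j+1}^\kappa I_\lambda(T_{n_{j+1}})\ge2^{-j-2}\ge\lambda^2\delta_n.\qquad\square$$

## 6. Relative entropy

### Proof of Theorem 4

Constants in this proof depend only on $\lambda$. We may assume that $\mathcal I=I_\lambda(X)$ is finite. Put $t(r)=1-r^\lambda$, so that $t(r)\ge1-r$ on $[0,1]$. Define
$$\mathsf k(x,y)=-\lambda\int_0^1p_{t(r)}'(x-ry)\,dr,\qquad Kg(x)=\int\mathsf k(x,y)g(y)\,dy.$$
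Substituting $s=r\xi$ in (5) gives
$$f-\omega=K(uf).\tag{18}$$
This is the Ornstein–Uhlenbeck representation familiar from Stein's method for stable laws [X]; the same semigroup is used in [T2].

By scaling, $|p_t'|\le Ct^{-1/\lambda}p_t$ and $|\partial_tp_t|\le Ct^{-1}p_t$.

*Step 1: $L^1$ and $L^2$ bounds.* The Markov operator $g\mapsto\int p_{t(r)}(\cdot-ry)g(y)\,dy$ preserves $\omega$. It is a contraction in $L^1$ and, by Cauchy–Schwarz, in $\|\cdot\|_{[\omega]}$. Since $\int_0^1t(r)^{-1/\lambda}dr<\infty$, there is $C_0$ with
$$\|Kg\|_1\le C_0\|g\|_1,\qquad\|Kg\|_{[\omega]}\le C_0\|g\|_{[\omega]}.\tag{19}$$

*Step 2: a gain of integrability.* We claim that
$$\int|Kg|^q\omega^{1-q}\le C\|g\|_1^q.\tag{20}$$
Let $p=2q-1$. Then $2-1/p<\lambda$, so
$$\sup_y\|\mathsf k(\cdot,y)\|_p\le C\int_0^1t(r)^{-(2-1/p)/\lambda}dr<\infty.$$

Next we show that
$$\sup_y\int\langle x\rangle^{1/2}|\mathsf k(x,y)|\,dx<\infty.\tag{21}$$
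For $t,r\in(0,1]$ we have $\int\langle x\rangle^{1/2}p_t(x-ry)\,dx\le C\langle y\rangle^{1/2}$. This settles $|y|\le2$.

For $|y|>2$, let $\eta=|y|^{-\lambda/(\lambda-1)}$. The range $r>1-\eta$ contributes at most $C\langle y\rangle^{1/2}\eta^{1-1/\lambda}\le C$. On $r\le1-\eta$, integrate the identity
$$y\,p'_{t(r)}(x-ry)=-\frac d{dr}\big[p_{t(r)}(x-ry)\big]+t'(r)\,(\partial_tp)_{t(r)}(x-ry).$$
This range then contributes at most $C\langle y\rangle^{1/2}|y|^{-1}(1+\log(1/\eta))\le C$. This proves (21).

Since $\omega^{1-q}\le C\langle x\rangle^{1/4}$ and $q=(p+1)/2$, Cauchy–Schwarz gives
$$\int|\mathsf k|^q\omega^{1-q}dx\le C\Big(\int|\mathsf k|^pdx\Big)^{1/2}\Big(\int\langle x\rangle^{1/2}|\mathsf k|\,dx\Big)^{1/2}\le C,$$
uniformly in $y$. Minkowski's inequality yields (20).

*Step 3: the set where $f$ is large.* Let $\Omega=\{f>2\omega\}$ and $z=\int_\Omega f$. Put $g_1=uf1_{\Omega^c}$ and $g_2=uf1_\Omega$. Then
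$$\|g_1\|_{[\omega]}^2\le2\mathcal I,\qquad\|g_2\|_1\le\sqrt{\mathcal Iz}.$$
By (18) and (19),
$$\frac z2\le\int_\Omega(f-\omega)\le\|Kg_1\|_{[\omega]}\sqrt{z/2}+\|Kg_2\|_1\le2C_0\sqrt{\mathcal Iz}.$$
Hence $z\le\min(16C_0^2\mathcal I,1)$, and so
$$\|g_2\|_1\le\min\big(4C_0\mathcal I,\sqrt{\mathcal I}\big).\tag{22}$$
As $1<q<2$, this implies $\|g_2\|_1^q\le C\mathcal I$.

*Step 4: conclusion.* Let $\Theta(t)=\min(t^2,|t|^q)$. Then $\Theta(s+t)\le4(s^2+|t|^q)$, and $(1+t)^q-1-qt\le C\Theta(t)$ for $t\ge-1$. Since $f/\omega-1=Kg_1/\omega+Kg_2/\omega$ and $\int(f-\omega)=0$,
$$\int f^q\omega^{1-q}-1\le C\Big(\|Kg_1\|_{[\omega]}^2+\int|Kg_2|^q\omega^{1-q}\Big)\le C\mathcal I.$$
This is the second inequality of the theorem. The first is Jensen's inequality. $\square$

### Proof of Corollary 5

The first assertion follows from Theorems 2(a) and 4.

Assume (H), and put $\delta=n^{-\kappa}$. By (6),
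$$\delta^{-1}\int e^{i\xi x}u_nf_n\,dx=a\,\psi(\xi/a)\,\varphi(\xi/a)^{n-1}\to im\xi e^{-|\xi|^\lambda}.$$
By (9) and $|\psi(s)|\le|s|E|Xu|$, this convergence is dominated by an integrable function. Thus $u_nf_n/\delta\to-m\omega'$ uniformly, and
$$u_n\sqrt{f_n}/\delta\to-m\omega'/\sqrt\omega$$
pointwise. The $L^2(dx)$ norms converge by Theorem 2(c), so the convergence also holds in $L^2(dx)$.

Split $u_nf_n=g_1+g_2$ as in Step 3. The factor $\sqrt{f_n/\omega}\,1_{f_n\le2\omega}$ is bounded and tends to $1$ pointwise. Hence $g_1/\delta\to-m\omega'$ in $\|\cdot\|_{[\omega]}$. Taking Fourier transforms shows that $K\omega'=-\frac\lambda2\omega''$. By (18), (19), (20) and (22), we can therefore write $f_n/\omega-1=\delta U_n+V_n$, where
$$U_n\to U=\frac{\lambda m\,\omega''}{2\omega}\ \text{ in }L^2(\omega),\qquad\|V_n\|_{L^q(\omega)}=O(\delta^2).$$

Let $\phi(t)=(1+t)\log(1+t)-t$, so that $D(T_n\|Z)=\int\phi(f_n/\omega-1)\,\omega$. We have $\phi(t)\sim t^2/2$ at $0$ and $0\le\phi\le C\Theta$. Consequently $\delta^{-2}\phi(\delta U_n+V_n)\to U^2/2$ in $\omega$-measure. It is bounded by $C(U_n^2+\delta^{-2}|V_n|^q)$, which converges in $L^1(\omega)$ because $q>1$. Vitali's theorem gives
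$$\delta^{-2}D(T_n\|Z)\to\frac12\int U^2\omega=\frac{\lambda^2m^2}8\int\frac{(\omega'')^2}\omega.\qquad\square$$
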